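# Billiard scattering on arbitrary rough sets: the limiting laws in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plakhov characterized the scattering laws of mirror obstacles that asymptotically fill a convex body $B$. We remove the filling assumption. For every open set $K\subset B\subset\mathbb R^d$, $d\ge2$, we determine all limiting laws of entire billiard trajectories among obstacles converging in measure to $K$. For the law of entry and exit data, the only obstructions beyond reversibility and the cosine law are Santaló inequalities for Finsler metrics. In the plane these reduce to one explicit inequality for each boundary arc. The case $K=\operatorname{int}B$ is Plakhov's theorem. The case $K=\varnothing$ gives the closure of the laws of all obstacles in $B$.

## 1. Introduction

Let $B\subset\mathbb R^d$ be a compact convex body with outer normal $n$. Let $S$ be the unit sphere, with surface measure $\sigma$. An *obstacle* is a compact set with piecewise smooth boundary. As in [P1], it need not be connected. It is *polyhedral* if it is a finite union of $d$-dimensional convex polytopes.

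Equip $\partial B\times S$ with the measure $d\mu_B=\langle v,n(\xi)\rangle_+\,d\xi\,d\sigma(v)$. Given an obstacle $Q\subset B$, a billiard particle entering $B$ at $\xi$ with velocity $-v$ leaves $B$ at a point $\xi^+$ with velocity $v^+$. Let $\nu_Q$ be the resulting law of $((\xi,v),(\xi^+,v^+))$. It is a *scattering law*, by which we mean a symmetric measure on $(\partial B\times S)^2$ with both marginals equal to $\mu_B$.

### Previous results

Plakhov [P1] treated $d=2$ under the assumption $|B\setminus Q_m|\to0$. He proved that the limiting laws of $(v,v^+,n(\xi))$ are exactly the measures that are symmetric in $v,v^+$ and have the marginals prescribed by $\mu_B$. He later extended this to all dimensions [P2, P3]; see also [R, §1.2.7]. Angel, Burdzy and Sheffield [ABS] independently characterized position-dependent rough reflection laws on a line. In these theorems a limiting ray is reflected instantaneously, at the point where it arrives.

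Without the filling assumption, there are necessary conditions, such as Santaló's formula [S] and lower bounds on visibility [PR]. There are also special constructions, such as the almost invisible mirror systems of [BK]. I know of no earlier characterization in this setting.

### New results

A *path* is a triple $(v^-,\gamma,v^+)$, where $v^\pm\in S$ and $\gamma:[0,T]\to\mathbb R^d$ is 1-Lipschitz, with $T\ge0$. Its initial and final *rays* are $\gamma(0)-\mathbb R_+v^-$ and $\gamma(T)+\mathbb R_+v^+$. Its *reversal* is $(-v^+,\gamma(T-\cdot),-v^-)$. Paths form a Polish space with metric
$$|v^--\tilde v^-|+|v^+-\tilde v^+|+|T-\tilde T|+\max_{0\le s\le1}|\gamma(sT)-\tilde\gamma(s\tilde T)|.$$

Let $\mathcal P_B$ be the set of paths in $B$ with endpoints on $\partial B$. The *ends* of such a path are $(\gamma(0),-v^-)$ and $(\gamma(T),v^+)$. An obstacle $Q\subset B$ defines a measure $P_Q$ on $\mathcal P_B$: the law under $\mu_B$ of the trajectory from entry to exit.

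Fix an open set $K\subset\operatorname{int}B$, possibly empty. Let $\mathcal F$ be the set of continuous functions $F:B\times\{|u|\le1\}\to[0,\infty)$ that are convex in $u$. Put
$$F[\gamma]=\int_0^TF(\gamma,\dot\gamma)\,dt,\qquad \operatorname{cap}(F)=\int_{B\setminus K}\int_SF(x,v)\,d\sigma(v)\,dx .$$

**Theorem 1 (trajectories).** *For a finite Borel measure $P$ on $\mathcal P_B$, the following are equivalent.*

(a) *$P_{Q_m}\to P$ weakly for some obstacles $Q_m\subset B$ with $|K\setminus Q_m|\to0$.*

(b) *$P$ is invariant under reversal, each end has law $\mu_B$, and*
$$\int F[\gamma]\,dP\le\operatorname{cap}(F)\qquad\text{for all }F\in\mathcal F.\tag{1}$$

(c) *$P_{Q_m}\to P$ weakly for some polyhedral obstacles $Q_m\subset\operatorname{int}B$ with $|Q_m\triangle K|\to0$, which are connected if $d\ge3$.*

Call a scattering law *$K$-attainable* if it is a weak limit of laws $\nu_{Q_m}$ with $Q_m\subset B$ and $|Q_m\triangle K|\to0$. A *Finsler metric* is a continuous function $\Phi$ on $B\times\mathbb R^d$ such that each $\Phi(x,\cdot)$ is a norm. Let $d_\Phi$ be the induced distance in $B$.

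**Theorem 2 (scattering laws).** *A scattering law $\nu$ is $K$-attainable if and only if*
$$\int d_\Phi(\xi,\xi^+)\,d\nu\le\operatorname{cap}(\Phi)\qquad\text{for every Finsler metric }\Phi.\tag{2}$$
*In particular, attainability depends only on the law of $(\xi,\xi^+)$.*

For $d=2$ and distinct $a,b\in\partial B$, let $\delta_K(a,b)$ be the infimum of $\operatorname{length}(\Gamma\setminus K)$. Here $\Gamma$ ranges over simple polygonal arcs from $a$ to $b$ that lie in $\operatorname{int}B$ except for their endpoints.

**Theorem 3 (the plane).** *Let $d=2$. A scattering law $\nu$ is $K$-attainable if and only if, for every arc $A\subset\partial B$ with endpoints $a\ne b$,*
$$\nu(\xi\in A,\ \xi^+\notin A)\le2\,\delta_K(a,b).\tag{3}$$

**Examples.**

1. For $K=\operatorname{int}B$, condition (2) says that $\xi=\xi^+$. Replacing $\xi$ by $n(\xi)$ gives the main theorem of [P1] and its higher-dimensional version. Indeed, each of Plakhov's measures lifts to a scattering law: choose $\xi$ according to surface measure conditioned on $n$.

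2. Let $B$ be the unit disc, let $K=\varnothing$, and let $\nu$ be rotation invariant. Let $\theta\in[0,\pi]$ be the angle between $\xi$ and $\xi^+$. With expectation taken under the normalized law, $\nu$ is attainable exactly when $\mathbb E\min(\theta,\alpha)\le2\sin(\alpha/2)$ for all $\alpha\in[0,\pi]$.

3. Let $0<\kappa\le1$ be a smooth refractive index, equal to 1 near $\partial B$. Its light rays, traversed at unit Euclidean speed, preserve $\kappa^{d-1}dx\,d\sigma$. Their law therefore satisfies (b) with $K=\varnothing$. So every such medium is a limit of systems of flat mirrors.

The main geometric step is Theorem 4 below. It shows that an arbitrarily thin layer of mirrors can *transmit*, as well as reflect, according to any reversible flux-preserving rule, with arbitrarily small loss.

## 2. Standard facts and necessity

Let $\mu$ be Liouville measure on oriented lines. On a hypersurface with normal $n$ it equals $|\langle v,n\rangle|\,dx\,d\sigma$. We use the following standard facts [CM, P3, S].

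- Almost every incoming line gives a trajectory that escapes after finitely many regular reflections.
- The map from incoming to outgoing lines is injective and reversible, and it preserves $\mu$. Where smooth, it is symplectic.
- For continuous $f\ge0$, Santaló's inequality holds:
$$\int\!\!\int_0^T f(\gamma,\dot\gamma)\,dt\,dP_Q\le\int_{B\setminus Q}\int_Sf\,d\sigma\,dx.\tag{4}$$

The sets $\{T\le C\}\subset\mathcal P_B$ are compact. Hence a bound on $\int T\,dP$ gives tightness. In particular, the family of all $P_Q$ is tight.

For $F\in\mathcal F$, the functional $F[\gamma]$ is lower semicontinuous, by Tonelli's theorem for convex integrands. So (4) passes to the limit and gives (1). Reversibility and the laws of the ends also pass to the limit. This proves (a)⇒(b), and (c)⇒(a) is trivial. Sections 3–6 prove (b)⇒(c).

## 3. Exchange problems and reflection

A *panel* $W$ is a compact convex subset of a hyperplane, with nonempty relative interior. Take this hyperplane to be $\{x_d=0\}$. A transversal unit vector is described by its side and its horizontal part $p\in\mathbb R^{d-1}$, $|p|<1$. In these coordinates $\mu=dx\,dp$.

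A *port* is a pair $(x,v)\in W\times S$. A particle *arrives through* $(x,v)$ if its incoming line passes through $x$ with direction $-v$. It *leaves through* $(x,v)$ if its outgoing line passes through $x$ with direction $v$. The *core* of a trajectory with at least one reflection is the path from its first to its last reflection, together with its initial and final velocities.

An *exchange problem* consists of finitely many pairwise disjoint Borel sets of ports $A_1,A_1',\dots,A_k,A_k'$. For each $j$ and almost every $x$, the fibres of $A_j$ and $A_j'$ over $x$ must have equal $dp$-measure. The problem is *reflective* if, for each $j$, all directions in $A_j\cup A_j'$ point to one side.

An *$\varepsilon$-solution* is a polyhedral obstacle in the $\varepsilon$-neighbourhood of $W$ with the following property. Outside a set of ports of total measure less than $\varepsilon$, a particle arriving through $(x,v)\in A_j$ leaves through a port of $A_j'$, and it has a core of length less than $\varepsilon$ lying within $\varepsilon$ of $x$. A problem is *solvable* if it has an $\varepsilon$-solution for every $\varepsilon>0$.

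**Theorem 4.** *Every exchange problem is solvable.*

A *box problem* is one where $W=U$ is a cube, $A_j=U\times D_j$ and $A_j'=U\times D_j'$. The sets $D_j,D_j'$ are open cubes of equal size in the coordinate $p$, each with a specified side. Their closures are disjoint in $S$ and lie in $\{|p|<1,\ p_1\ne0\}$. All cubes are parallel to the axes.

**Lemma 5.** *If all box problems are solvable, so are all exchange problems. The same holds within the class of reflective problems.*

*Proof.* Approximate the sets $A_j,A_j'$ in measure by disjoint unions of cells $U\times D$ of a fine grid. Over each $U$, discard cells until the numbers belonging to $A_j$ and $A_j'$ agree. By the equality of fibres, the total measure discarded is at most the approximation error.

Pair the remaining cells and shrink all cubes slightly. This gives box problems on disjoint closed cubes $U$. The directions involved are bounded away from horizontal. So, for small $\varepsilon$, the successful trajectories of one solution do not meet the other solutions. Take the union of the solutions. Since scattering preserves $\mu$, the errors at both arrival and departure are small. ∎

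The next lemma is a version of the known reflection theorems, in the polyhedral form we need. The small aperture and the packing argument come from [P1]. The separation of mirrors by scale comes from [ABS].

**Lemma 6.** *Every reflective exchange problem is solvable.*

*Proof.* Consider a box problem, first with all directions pointing upwards. Write $v(p)$ for the upward unit vector with horizontal part $p$. The *cone over* a set $C$ is $\{-tv(p):p\in C,\ t>0\}$. Fix a downward unit vector $w$ with a conical neighbourhood $Z$ disjoint from the cones over all the given cubes. Fix a small $\eta>0$.

*Step 1: one beam.* Let $D_j'=D_j+c$ and $p\in D_j$. Put $a=-v(p)$ and $b=-v(p+c)$. The points $a,w,b$ are distinct points of the unit sphere. We place small smooth mirrors at them, with tangent planes that make $0\to a\to w\to b\to0$ a billiard trajectory.

Consider rays leaving $0$ with velocity $-v(q)$, for $q$ near $p$. Let $Y(t)$ be the derivative in $q$, at $q=p$, of the position at time $t$. It takes values in the normal space of the central ray. Identify successive normal spaces by the reflections.

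Between reflections $\ddot Y=0$. At a reflection, the mirror equation says that $Y$ is continuous and $\dot Y$ jumps by $\Theta Y$. Up to a nonzero scalar, $\Theta$ is the second fundamental form of the mirror, transported to the normal space by projection along the ray. Thus $\Theta$ can be any symmetric operator.

Just before $a$ we have $\dot Y=Y_a=-Dv(p)$, which is invertible. With $l_1=|w-a|$ and $l_2=|b-w|$, we obtain $Y_w=S_1Y_a$ and $Y_b=S_2Y_w$, where
$$S_1=I+l_1(I+\Theta_a),\qquad S_2=I+l_2\big(l_1^{-1}(I-S_1^{-1})+\Theta_w\big).$$
So $S_1,S_2$ can be arbitrary invertible symmetric operators. By a theorem of Frobenius (see [TZ]), every real square matrix is a product of two real symmetric matrices. We may therefore choose the first two mirrors so that $Y_b=-Dv(p+c)$.

Since $Y_b$ is invertible, the twice-reflected rays foliate a neighbourhood of $b$. By the first variation of length, their arrival time $\tau$ has gradient equal to their velocity. Take as the third mirror
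$$\{x:\tau(x)+|x|=\tau(b)+1\}.$$
Its normal is $\nabla\tau+x/|x|\neq0$. Hence it sends all these rays exactly to $0$, and they arrive simultaneously. Write their final velocity as $v(\varphi(q))$. Then $\varphi(p)=p+c$ and $Y_b=-Dv(p+c)D\varphi(p)$. Therefore $D\varphi(p)=I$.

Let $(x,q)\mapsto(x',q')$ be the map from arrival to departure ports near $(0,p)$. It satisfies $dq'\wedge dx'=-dq\wedge dx$ and $x'(0,q)=0$. It follows that
$$\partial_xx'(0,q)=-D\varphi(q)^{-\mathsf T}.$$

Let $C\subset D_j$ be a sufficiently small closed cube centred at $p$. Let $C^-$ be the concentric cube scaled by $1-\eta$. Then
$$\varphi(C^-)\subset\operatorname{int}(C+c),\qquad \|\partial_xx'(0,q)+I\|_{\infty\to\infty}<\eta\quad(q\in C).\tag{5}$$
Cut the first and third mirrors down to the cones over $C$ and $C+c$. Take for the second mirror a small patch in $Z$ containing all the reflection points in its interior. For small $C$, the rays from $0$ with $q\in C^-$ meet these mirrors only at the three intended reflections.

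*Step 2: one aperture.* By Vitali's covering theorem, finitely many disjoint such cubes $C$ cover a fraction at least $1-\eta$ of each $D_j$. For each $C$, the three mirrors and the two middle segments of its rays lie in a compact set avoiding $0$. Dilate these systems about $0$ so that these compact sets lie in disjoint spherical shells. Dilation preserves (5).

The systems do not obstruct one another. Middle segments stay in their own shell. First and last segments stay in the cones over $C$ and $C+c$, which contain no mirror of another system.

Let $I_r=[-r,r]^{d-1}$. By compactness and (5), the following holds for small $r$. Every particle arriving through $I_{(1-\eta)r}\times C^-$ makes its three reflections and leaves through $\operatorname{int}I_r\times D_j'$. Indeed, $|x'|_\infty\le(1-\eta^2)r+O(r^2)$.

Replace each mirror by a fine piecewise linear interpolant with uniformly close normals, and thicken it slightly. The initial data form a compact set, the reflections are transversal and interior to the mirrors, and the target is open. So the conclusion persists, apart from the null set of trajectories hitting edges.

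We now have a polyhedral system that serves a fraction at least $(1-\eta)^{2d-1}$ of each $I_r\times D_j$. For large $H$ and $\Lambda$, the mirrors lie in the convex set
$$\Omega=\{(x,z):-H\le z\le0,\ |x|_\infty\le r+\Lambda|z|\}.$$
So do the parts of the successful trajectories below the plane. The set $\Omega$ meets the plane only in the aperture $I_r$.

*Step 3: packing.* We can cover all but an arbitrarily small part of $U$ by the apertures of finitely many disjoint, arbitrarily small homothetic copies of $\Omega$.

To see this, suppose finitely many copies have been placed. Choose a compact subset of the uncovered part of $\operatorname{int}U$ with at least half its measure. It has positive distance from the existing copies. Cover it by cubes of a very fine grid. Below each grid cube place a copy of $\Omega$ whose horizontal projection is the concentric cube of half the size. The new apertures cover a fixed fraction of the uncovered measure. Now iterate.

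Put the scaled mirror system in each copy. Taking $\eta$ small solves the problem for upward directions.

If both sides occur, construct a solution of thickness less than $\delta$ for each side. Raise the upper aperture plane to height $\delta$, and lower the other to height $-\delta$. The two systems do not interfere. Ports move by $O(\delta)$, which costs measure $O(\delta)$ near $\partial U$. ∎

## 4. Realizing random routes

Fix finitely many panels in distinct parallel hyperplanes. A *free edge* is a segment or half-line that is transversal to these hyperplanes, has its endpoints in relative interiors of panels, and meets no panel elsewhere.

A *route* is a unit-speed polygonal path with vertices $x_1,\dots,x_N$, $N\ge1$, whose $N-1$ segments and two rays are free edges. A route may go straight through a vertex. It is *reflective* if, at every vertex, the two adjacent edges lie on the same side of the panel.

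Let $u_i$ be the velocity just after $x_i$. A *plan* is a finite reversal-invariant measure $R$ on routes such that
$$\int\#\{i:(x_i,u_i)\in A\}\,dR\le\mu(A)\quad\text{for every Borel set }A\text{ of ports}.\tag{6}$$
No Markov property is assumed.

A plan is *realizable* if there are polyhedral obstacles $Q_m$, within distance $1/m$ of the panels, and sets $G_m$ of incoming lines, such that the law of the core under $\mu|_{G_m}$ converges weakly to $R$.

**Lemma 7.** *Every plan concentrated on reflective routes is realizable. If all exchange problems are solvable, then every plan is realizable.*

*Proof.* Parametrize a segment by its two endpoints, and a half-line by its endpoint and direction. Free edges form an open set of parameters. In these parameters $\mu$ has a continuous positive density. The density is $1$ for half-lines, in the coordinates $(x,p)$. It is $\Delta^2/|x-y|^{d+1}$ for segments joining hyperplanes at distance $\Delta$.

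Discarding a reversal-invariant set of small mass, we may assume that $N\le N_0$ and that all edges lie in a compact set of free edges.

Divide the hyperplanes and the two hemispheres of directions into grid cubes of side $\delta$, called cells. Each route has an itinerary $\alpha=(c_0,\dots,c_{N+1})$. Here $x_i\in c_i$ for $1\le i\le N$, while $-v^-\in c_0$ and $v^+\in c_{N+1}$. Let $m_\alpha$ be the mass of $\alpha$, and keep only itineraries of positive mass.

For small $\delta$, the closure of every product $c_i\times c_{i+1}$ that occurs consists of free edges. The density of $\mu$ on it is constant up to a factor $1+o(1)$. Throughout this proof, $o(1)$ is uniform as $\delta\to0$.

*Reserving edges.* Reversal invariance and (6) give, for each unordered pair of cells that occurs,
$$\sum_\alpha\frac{m_\alpha}2\,\#\{i:\{c_i,c_{i+1}\}=\{c,c'\}\}\le\mu(c\times c').$$
We can therefore choose intervals $J_{\alpha,i}\subset[0,1)$ of length $m_\alpha/(2\mu(c_i\times c_{i+1}))$, so that intervals belonging to the same unordered pair are disjoint. On each cell let $s$ be the first coordinate, rescaled to $[0,1)$. Put
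$$E_{\alpha,i}=\{(x,y)\in c_i\times c_{i+1}:\ s(x)+s(y)\bmod1\in J_{\alpha,i}\},\qquad0\le i\le N.$$
These are pairwise disjoint sets of unoriented edges, and $\mu(E_{\alpha,i})=(1+o(1))m_\alpha/2$.

*Connecting edges.* For $1\le i\le N$, regard $E_{\alpha,i-1}$ and $E_{\alpha,i}$ as sets of ports over $c_i$. Over every $x\in c_i$, each has a fibre of measure $(1+o(1))m_\alpha/(2|c_i|)$. Trim the larger fibre, by a threshold on $p_1$, to make the two measures equal. The resulting pairs form an exchange problem on each panel. These problems are reflective if the routes are. Take $\varepsilon$-solutions, using Lemma 6 or the hypothesis.

The solution at $c_i$ maps $E_{\alpha,i-1}$ into $E_{\alpha,i}$, apart from a set of measure $o(1)m_\alpha+\varepsilon$. The map is injective and preserves measure. Hence the composition along $\alpha$ is defined on $E_{\alpha,0}$, apart from measure at most $N_0(o(1)m_\alpha+\varepsilon)$.

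Each reserved edge stays a uniformly positive distance from the panels not containing its endpoints. So, for small $\varepsilon$, these compositions describe actual trajectories in the union of the solutions. As $\delta,\varepsilon\to0$, their cores become uniformly close to every route with itinerary $\alpha$.

Include also the reversed trajectories. They arrive through the sets $E_{\alpha,N}$, which are disjoint from all the sets $E_{\beta,0}$. An itinerary and its reversal have equal mass, so the reversed trajectories supply the missing half of each $m_\alpha$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

## 5. Transmission: proof of Theorem 4

We send the light through narrow vertical channels. Each ray zigzags specularly, except for one change of direction at a random height.

By Lemma 5 it suffices to consider a box problem on $U$. Let $\mathcal D$ be the collection of all its direction cubes, and let $D\mapsto D'$ be the pairing, regarded as an involution. On these cubes, $\ell(v)=|v_d/v_1|$ is bounded above and below, and $1/|v_d|\le C$ for some constant $C$.

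In this section $L\to\infty$. Put $U_L=L^2U$, and take the vertical panels
$$\{x_1=k\}\cap(U_L\times[0,L]),\qquad k\in\mathbb Z.$$
Let $Y$ be the set of points $y$ on these panels whose height $z$ lies in $[\sqrt L,L-\sqrt L]$ and whose horizontal distance from $\partial U_L$ exceeds $3CL$. Its area is $(1+o(1))L|U_L|$.

Put $v^*=(|v_1|,v_2,\dots,v_d)$. Let $Z(y,v)$ be the half-trajectory that starts at $y$ with velocity $v^*$ and reflects specularly from the panels. It stays in one channel until it leaves the slab $0\le x_d\le L$. It makes $\lfloor h/\ell(v)\rfloor$ reflections, where $h=L-z$ if $v_d>0$ and $h=z$ otherwise. We ignore the null set of trajectories that hit the rim of a panel.

Let $\chi(z,v)=1$ if the final velocity of $Z(y,v)$ is $v$, and let $\chi(z,v)=0$ otherwise. On each cube $D$, this is a 2-periodic function of $h/\ell(v)$ with mean $1/2$. The variable $1/\ell=|p_1|/\sqrt{1-|p|^2}$ has an absolutely continuous distribution on $D$. Since $h\ge\sqrt L$, the Riemann–Lebesgue lemma for periodic functions gives
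$$\frac1{|D|}\int_D\chi(z,v)\,dp=\frac12+o(1)\quad\text{uniformly for }y\in Y.\tag{7}$$

To $(y,v,v')\in Y\times D\times D'$ assign the route that follows $Z(y,v)$ backwards and then $Z(y,v')$ forwards. Call $y$ its switching point. Let $R$ be the sum over $D\in\mathcal D$ of the images of the measures
$$\frac4{L|D|}\,\chi(z,v)\chi(z,v')\,dy\,dp\,dp'.$$
The routes are reflective for the vertical panels, and $R$ is invariant under reversal. By (7), the summand for $D$ has mass $(1+o(1))|U_L||D|$. Relative to the horizontal plane, its routes arrive through $\operatorname{int}U_L\times D$ and leave through $\operatorname{int}U_L\times D'$.

We now check (6). A given vector $v^*$ comes from two vectors $v$, and at most one of them has $\chi(z,v)=1$. By (7), the law of $(y,v^*)$ therefore has density at most $(2+o(1))/L$ with respect to $dy\,dp$. Since $dp=|v_d|\,d\sigma=\ell\,|v_1|\,d\sigma$, its density with respect to $\mu$ on the vertical panels is at most
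$$(2+o(1))\,\ell/L.$$
The same bound holds for $(y,v'^*)$.

Fix an oriented edge in a channel, and continue it specularly in both directions. This orbit has constant $\ell$ and meets the left wall of the channel at most $L/(2\ell)+1$ times. A route using the edge must switch at one of these hits. If the hit precedes the edge, it determines $(y,v'^*)$. If it follows the edge, it determines $(y,v^*)$. Specular motion preserves $\mu$, so the left side of (6) has density at most
$$\Big(\frac L{2\ell}+1\Big)(2+o(1))\frac\ell L=1+o(1).$$

Thus $R$ becomes a reflective plan after division by a factor $1+o(1)$. Realize it by the first part of Lemma 7, and contract the picture by the factor $L^{-2}$. The conditions on arrival and departure ports are open, so they survive a sufficiently accurate weak approximation, up to small mass.

We obtain a polyhedral obstacle within $O(1/L)$ of $U$. It sends all but measure $o(1)$ of each $U\times D$ into $U\times D'$. The corresponding cores have length $O(1/L)$ and lie within $O(1/L)$ of the arrival point. This solves the box problem. ∎

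By Lemma 7, **every plan is realizable**.

## 6. Proof of Theorem 1, (b)⇒(c)

Let $P$ satisfy (b), and assume $0\in\operatorname{int}B$. Fix $\lambda>1$, and put $B_1=\frac{1+\lambda}2B$ and $B_2=\lambda B$. Fix a polyhedral set $K_0\subset K$, possibly empty, and $\varepsilon>0$. We approximate $P$ by plans whose routes avoid $K_0$.

Apply (1) with $F=\operatorname{dist}(x,B\setminus K)$. It shows that almost every $\gamma$ avoids $K$. Since the ends have law $\mu_B$, almost every path has rays that meet $B$ only at their endpoints.

Let $\mathcal O_r$ be the open set of paths satisfying two conditions:

- $\gamma$ has distance greater than $r$ from the complement of $B_1$;
- $\gamma$ and both rays have distance greater than $r$ from $K_0$.

Then $P$ is concentrated on $\mathcal O_{2\rho}$ for some $\rho>0$.

### Step 1: unit-speed polygons

*Pad* a path by adding to it a segment of length $\operatorname{diam}B_1+1$ along each of its rays. For a measure $P'$ on unit-speed polygonal paths, let $m_{P'}$ be the occupation measure of the padded paths on $X=\mathbb R^d\times S$. That is, $\int f\,dm_{P'}$ is the $P'$-integral of the time integral of $f$(position, velocity).

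Let $\mathcal C$ be the convex set of finitely supported measures on unit-speed polygonal paths in $\mathcal O_{2\rho}$ whose bounded-Lipschitz distance from $P$ is less than $\varepsilon$. We claim that
$$\inf_{P'\in\mathcal C}\int f\,dm_{P'}\le\int_Xf\,dx\,d\sigma\qquad\text{for all }0\le f\in C_c(X).\tag{8}$$

Let $F(x,u)$ be the minimum of $\sum\theta_if(x,v_i)$ over finite convex combinations $u=\sum\theta_iv_i$ with $v_i\in S$. This convex envelope is the increasing limit, as $k\to\infty$, of the functions
$$\max_{|a|\le k}\Big(\langle a,u\rangle+\min_{v\in S}\big(f(x,v)-\langle a,v\rangle\big)\Big).$$
These belong to $\mathcal F$ and are at most $f$ for $u\in S$. Hence (1) gives $\int F[\gamma]\,dP\le\int_{B\times S}f$.

Let $b_f$ be the integral of $f$ along the two pads of a path. The incoming and outgoing pads each have occupation density at most 1, because the ends have law $\mu_B$. By convexity of $B$, they occupy disjoint subsets of $(\mathbb R^d\setminus B)\times S$. Therefore
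$$\int(F[\gamma]+b_f)\,dP\le\int_Xf.$$
Divide all but a small mass of $P$ into finitely many sets of small diameter. Move the mass of each set to one of its paths on which $F[\gamma]+b_f$ is at most its average over the set.

Divide the time interval of each chosen path into short intervals. On one such interval, let $x$ be the initial point and $u$ the mean velocity. Replace the path there by a polygon that uses the velocities $v_i$ for time fractions $\theta_i$ attaining $F(x,u)$. Endpoints and durations do not change.

We have $|F(x,u)-F(y,u)|\le\max_v|f(x,v)-f(y,v)|$. Together with Jensen's inequality, this bounds the integral of $f$ along the new polygon by $F[\gamma]+o(1)$ as the mesh tends to zero. The polygons converge to the chosen paths. This proves (8), and also shows that $\mathcal C\neq\varnothing$.

### Step 2: a pointwise density bound

Let $g$ be a random orientation-preserving rigid motion with a continuous, compactly supported density with respect to Haar measure. Take its support so close to the identity that $g$ maps $\mathcal O_{2\rho}$ into $\mathcal O_\rho$ and moves these paths by less than $\varepsilon$.

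Rigid motions act transitively on $X$, with compact stabilizers, and preserve $dx\,d\sigma$. Hence, for $z\in X$, the point $gz$ has a jointly continuous density $k(z,z')$, and $\int k(z,z')\,dz=1$. After applying $g$, the occupation measure $m_{P'}$ has the continuous density
$$H_{P'}(z')=\int k(z,z')\,dm_{P'}(z).$$
All these functions are supported in one compact set $X_0$.

Some $P'\in\mathcal C$ satisfies $\max H_{P'}<1+\varepsilon$. Suppose not. The Hahn–Banach theorem in $C(X_0)$ then gives a probability measure $\pi$ with $\int H_{P'}\,d\pi\ge1+\varepsilon$ for all $P'\in\mathcal C$. The function $f(z)=\int k(z,z')\,d\pi(z')$ has integral 1, so this contradicts (8).

Fix such a $P'$, and write its padded polygons as vertex lists $(x_0,\dots,x_{N+1})$ with consecutive vertices distinct. Make the following changes in order.

1. Perturb the vertices independently, by noise with a continuous density of very small support. The occupation measure changes little in the weak topology, so the strict bound on $H_{P'}$ persists.
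2. Apply $g$.
3. Multiply the densities of the vertex lists by a continuous cutoff with values in $[0,1]$ that vanishes when any edge is nearly horizontal. This loses arbitrarily little mass.
4. Average the measure with its reversal.

We obtain a reversal-invariant measure on padded polygons, with occupation density at most $1+\varepsilon$. It is a finite sum of measures whose vertex lists have continuous compactly supported densities. No edge is horizontal on these supports. The unpadded paths lie in $\mathcal O_\rho$, and their law is within $O(\varepsilon)$ of $P$.

### Step 3: moving the vertices onto panels

Replace the height $t$ of each vertex by $[t]=h\lfloor t/h\rfloor$, where $h>0$ is small. The unpadded paths move uniformly little and stay in $\mathcal O_0$. We estimate the flux through the planes of height $t\in h\mathbb Z$.

Consider one edge index in one summand, and restrict to upward edges. Let $\psi(x,a;y,b)$ be the density of the endpoints, where $x,y$ are horizontal positions and $a<b$ are heights. Describe a crossing of height $t$ by its horizontal position $\zeta$ and slope $s=(y-x)/(b-a)$. Before rounding, crossings have density
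$$I(t,\zeta,s)=\iint_{a\le t<b}\psi\big(\zeta+(a-t)s,a;\ \zeta+(b-t)s,b\big)(b-a)^{d-1}\,da\,db.$$
After rounding, crossings and departures together have density
$$I_h(t,\zeta,s)=\iint_{[a]\le t<[b]}\psi\big(\zeta+([a]-t)s,a;\ \zeta+([b]-t)s,b\big)([b]-[a])^{d-1}\,da\,db.$$
The function $\psi$ is continuous and has compact support in $\{a<b\}$. So $I$ is continuous, the slopes that occur are bounded, and $I_h-I\to0$ uniformly as $h\to0$.

Before rounding, these edges have occupation measure $|v_d|^{-1}I\,dt\,d\zeta\,ds$. Sum over all edge indices and summands. The bound from Step 2 gives
$$\sum I\,d\zeta\,ds\le(1+\varepsilon)|v_d|\,d\zeta\,d\sigma=(1+\varepsilon)\,d\mu$$
for almost every $t$, and hence for every $t$ by continuity. For bounded slopes, the density of $\mu$ in $(\zeta,s)$ is bounded below. Thus the flux after rounding is at most $(1+2\varepsilon)\mu$ when $h$ is small. Downward edges are treated in the same way.

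Take as panels the sections of $B_1$ by the planes $x_d\in h\mathbb Z$, omitting sections with empty relative interior. Extend the pads to infinite rays. The added parts miss $B_1$, since the pads are longer than $\operatorname{diam}B_1$. Declare every crossing of a panel to be a vertex. Almost surely all vertices lie in relative interiors of panels, so we obtain routes. Their law, divided by $1+2\varepsilon$, is a plan.

### Step 4: conclusion

Realize this plan. The obstacles lie in shrinking neighbourhoods of finitely many panels. So they eventually lie in $\operatorname{int}B_2$, and their volumes tend to zero.

The routes and their rays avoid $K_0$, and this is an open condition. Hence adding $K_0$ to the obstacles affects only a vanishing mass of the selected trajectories.

For a path in $\operatorname{int}B_2$, let $e_\lambda$ denote its prolongation along both rays to $\partial B_2$. This map is continuous. It is unaffected by the vertices added on the rays in Step 3. It takes the core of a billiard trajectory to the whole trajectory in $B_2$.

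Let $\varepsilon\to0$ and choose a diagonal sequence. We obtain polyhedral obstacles $Q$ with $K_0\subset Q\subset\operatorname{int}B_2$ and $|Q\setminus K_0|\to0$. Their trajectory laws in $B_2$ have submeasures converging to $(e_\lambda)_\#P$.

Now contract by $1/\lambda$, which multiplies Liouville measure by $\lambda^{1-d}$. Let $\lambda\downarrow1$ and $|K\setminus K_0|\to0$. For $P$-almost every path, the contracted prolongation converges to the path itself, because its rays leave $B$ immediately.

A second diagonal choice gives polyhedral $Q_m\subset\operatorname{int}B$ with $|Q_m\triangle K|\to0$, and measures $P_m'\le P_{Q_m}$ converging to $P$. The measures $P_{Q_m}$ and $P$ have the same total mass. Hence $P_{Q_m}\to P$.

If $d\ge3$, join the components of $Q_m$ by finitely many segments in $\operatorname{int}B$. Almost every trajectory misses these segments. Thickening them to sufficiently thin polyhedral rods makes $Q_m$ connected and changes its volume and trajectory law arbitrarily little. ∎

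## 7. Proof of Theorem 2

By Theorem 1 and tightness, $\nu$ is $K$-attainable if and only if it is the law of the ends under some $P$ satisfying (b). Necessity of (2) follows from $d_\Phi(\xi,\xi^+)\le\Phi[\gamma]$.

Conversely, assume (2). Let $\mathcal A$ be the convex set of measures on $\mathcal P_B$ whose ends have law $\nu$ and for which $T$ is integrable. We first show that
$$\inf_{P\in\mathcal A}\int F[\gamma]\,dP\le\operatorname{cap}(F)\quad\text{for every }F\in\mathcal F\text{ even in }u.\tag{9}$$
By adding a small constant, we may assume $F>0$. Put
$$\Phi(x,u)=\inf\{tF(x,u/t):t>0,\ t\ge|u|\}.$$
This function is even and positively homogeneous in $u$. It is convex in $u$, because $tF(x,u/t)$ is jointly convex in $(t,u)$. It lies between $|u|\min F$ and $|u|\max F$. It is continuous, because $F(x,\cdot)/F(y,\cdot)\to1$ uniformly as $|x-y|\to0$. So $\Phi$ is a Finsler metric. Also $\Phi\le F$ on $B\times S$.

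Subdivide a polygon finely, and traverse each piece in a time $t$ that nearly attains the infimum defining $\Phi$. This gives a 1-Lipschitz curve whose $F$-cost exceeds the $\Phi$-length of the polygon by arbitrarily little.

Do this for nearly $\Phi$-shortest polygons joining the points of a fine finite net in $\partial B$. Attach arbitrary endpoints to the net by short segments. This gives a measurable choice of paths, and shows that the infimum in (9) is at most
$$\int d_\Phi\,d\nu\le\operatorname{cap}(\Phi)\le\operatorname{cap}(F).$$

Now take even functions $F_0=1,F_1,\dots,F_k\in\mathcal F$ and $\varepsilon>0$. Consider the set of $P\in\mathcal A$ satisfying $\int F_i[\gamma]\,dP\le\operatorname{cap}(F_i)+\varepsilon$ for all $i$. It is nonempty: otherwise separation in $\mathbb R^{k+1}$ would give a convex combination of the $F_i$ violating (9). It is compact, by tightness and lower semicontinuity.

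These sets have the finite intersection property. So some $P\in\mathcal A$ satisfies (1) for all even $F$. Average $P$ with its reversal. The ends still have law $\nu$, since $\nu$ is symmetric. For a reversal-invariant measure, both sides of (1) depend only on the even part of $F$. Thus (b) holds. ∎

## 8. Proof of Theorem 3

**Necessity.** Let $P$ satisfy (b), with ends distributed as $\nu$. Take an arc $\Gamma$ as in the definition of $\delta_K(a,b)$, and prolong it by two disjoint rays outside $B$. Let $\phi$ be the indicator of one side of the resulting curve, and let $\phi_\varepsilon$ be its mollification. Apply (1) to $F=|\langle\nabla\phi_\varepsilon(x),u\rangle|$. This gives
$$\int|\phi_\varepsilon(\xi)-\phi_\varepsilon(\xi^+)|\,d\nu\le4\int_{B\setminus K}|\nabla\phi_\varepsilon|\,dx.$$
The left side tends to $2\nu(\xi\in A,\xi^+\notin A)$. The function $|\nabla\phi_\varepsilon|$ is bounded by the mollified arclength measure of the curve, and $B\setminus K$ is compact. So the upper limit of the right side is at most $4\operatorname{length}(\Gamma\setminus K)$. This proves (3).

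**Sufficiency.** We use the following theorem of Okamura and Seymour [OS].

> Consider a finite plane graph with nonnegative real edge capacities, and nonnegative demands between pairs of vertices on its outer face. If the capacity of every cut is at least the demand across it, then all demands can be routed simultaneously by a fractional flow within the capacities.

As usual, in a connected graph it suffices to check the cuts whose two sides are both connected.

Assume (3). Fix $\eta>0$ and a polyhedral set $K_0\subset K$ with $k$ components. Divide $\partial B$ into arcs of length less than $\eta$, and round each point to a chosen terminal in its arc. Define the demand between distinct terminals $s,t$ to be the $\nu$-mass with $\xi$ rounded to $s$ and $\xi^+$ rounded to $t$. For a sufficiently fine division, the demand across any boundary arc with endpoints $a,b$ is at most $2\delta_K(a,b)+\eta$.

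Choose finitely many chords of $B$ in general position, with weights $w_i$. Choose them so that giving mass $w_i$ to each orientation approximates weakly the measure $\mu$ on lines meeting $B$. By Crofton's formula and compactness, a sufficiently good approximation has the following property. For all $x,y\in B$, the total weight of chords strictly separating $x$ from $y$ is at least
$$2|x-y|-\eta/(k+1).\tag{10}$$

Form a connected plane graph from $\partial B$ and the chords. Put vertices at the terminals, at all intersections, and where chords cross $\partial K_0$. Give capacity $\eta$ to boundary edges and capacity $0$ to edges in $K_0$. Give capacity $w_i$ to the remaining edges of chord $i$.

Consider a cut with connected sides that separates some terminals. By planar duality, it is represented by a simple curve in $B$ joining two boundary points $a,b$. This curve meets each edge of the cut exactly once and meets no other edge. Two of the edges it meets are boundary edges.

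Follow the curve from $a$. Whenever it meets a component of $K_0$, skip to its last point in that component. This produces at most $k+1$ disjoint open subarcs outside $K_0$, with endpoints $a_j,b_j$. Join the segments $[a_j,b_j]$ through the components of $K_0$ and erase loops, bending the result slightly if it lies in $\partial B$. This shows that
$$\sum_j|a_j-b_j|\ge\delta_K(a,b).$$
Each subarc crosses every chord that separates its endpoints, and it does so outside $K_0$. By (10), the cut has capacity at least
$$2\eta+2\delta_K(a,b)-\eta.$$
This is at least the demand across it. The Okamura–Seymour theorem therefore gives a flow.

Sample the ends from $\nu$ and round their positions. Join the rounded points at unit speed by a path chosen according to the flow, using a constant path if they coincide. The resulting measure $P'$ on $\mathcal P_B$ is invariant under reversal. The mass traversing any edge in either direction is at most its capacity. Thus, for $F\in\mathcal F$,
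$$\int F[\gamma]\,dP'\le\sum_iw_i\int_{\text{chord }i\,\setminus K_0}\big(F(x,e_i)+F(x,-e_i)\big)\,ds+2\eta|\partial B|\max F,$$
where $e_i$ is the direction of chord $i$. As the chord measures converge, the sum tends to $\int_{B\setminus K_0}\int_SF$.

Choose a diagonal sequence with $\eta\to0$ and $|K\setminus K_0|\to0$, along which the occupation measures of the weighted chords outside $K_0$ converge weakly to $1_{B\setminus K}\,dx\,d\sigma$. Taking $F=1$ shows that the measures $P'$ are tight. Any limit has ends distributed as $\nu$, and it satisfies (b) by lower semicontinuity. By Theorem 1, $\nu$ is $K$-attainable. ∎

## References

[ABS] O. Angel, K. Burdzy, S. Sheffield, *Deterministic approximations of random reflectors*, Trans. Amer. Math. Soc. 365 (2013); arXiv:1203.0801.

[BK] K. Burdzy, T. Kulczycki, *Invisibility via reflecting coating*, arXiv:1205.3735.

[CM] N. Chernov, R. Markarian, *Chaotic Billiards*, Amer. Math. Soc., 2006.

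[OS] H. Okamura, P. D. Seymour, *Multicommodity flows in planar graphs*, J. Combin. Theory Ser. B 31 (1981), 75–81.

[P1] A. Plakhov, *Billiard scattering on rough sets: two-dimensional case*, arXiv:0711.0616.

[P2] A. Plakhov, *Scattering in billiards and problems of Newtonian aerodynamics*, Russian Math. Surveys 64 (2009), 873–938.

[P3] A. Plakhov, *Exterior Billiards*, Springer, 2012.

[PR] A. Plakhov, V. Roshchina, *The problem of optimal camouflaging*, arXiv:2401.08928.

[R] P. Rudzis, *Rough Collisions*, arXiv:2203.09102.

[S] L. Stoyanov, *Santaló's formula and stability of trapping sets of positive measure*, arXiv:1601.03828.

[TZ] O. Taussky, H. Zassenhaus, *On the similarity transformation between a matrix and its transpose*, Pacific J. Math. 9 (1959), 893–896.
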